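\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cube}[1]{\{0,1\}^{#1}}

\title{Discretely generated spaces need not be resolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space $X$ has \emph{nowhere dense tightness} if each accumulation point $x$ of a set $A\subset X$ is an accumulation point of a subset of $A$ that is nowhere dense in $X$. It is \emph{discretely Whyburn} if each such $x$ is the only accumulation point of some discrete subset of $A$. We prove the following in ZFC.
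\begin{enumerate}[(1)]
\item For every uncountable cardinal $\kappa$ there is a perfectly normal, ccc, discretely Whyburn space $X$ with $|X|=\Delta(X)=\kappa$ that is hereditarily irresolvable. For $\kappa=\mathfrak c$ it can be a refinement of the real line.
\item For any cardinal $0<\nu<\kappa$, such a space can instead be made $\nu$-resolvable with no $\nu^+$-resolvable subspace.
\end{enumerate}
The first result gives a negative answer to the question, stated by Lipin, whether every crowded space of nowhere dense tightness is resolvable. For countable spaces Bella and Malykhin had shown that the answer is positive. Both results contrast with the known behaviour of spaces generated by strongly discrete sets.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A space is \emph{$\nu$-resolvable} if it has $\nu$ pairwise disjoint dense subsets, and \emph{resolvable} if it is $2$-resolvable. Since Hewitt's paper \cite{H}, many resolvability theorems have been derived from assumptions saying that closures are determined by subsets that are small in some sense. This paper is about three assumptions of that kind. As usual, $A'$ is the set of accumulation points of $A$, and a space is \emph{crowded} if it has no isolated points.

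\begin{definition}\label{df:tight}
Let $X$ be a space.
\begin{enumerate}[(i)]
\item $X$ has \emph{nowhere dense tightness} if, whenever $x\in A'$, there is $D\subset A$, nowhere dense in $X$, with $x\in D'$.
\item $X$ is \emph{discretely generated} \cite{DTTW} if, whenever $x\in A'$, there is a discrete $D\subset A$ with $x\in D'$.
\item $X$ is \emph{discretely Whyburn} if, whenever $x\in A'$, there is $D\subset A\setminus\{x\}$ with $D'=\{x\}$.
\end{enumerate}
\end{definition}

The set $D$ in (iii) is discrete, and discrete subsets of a crowded $T_1$ space are nowhere dense. So for crowded $T_1$ spaces (iii) implies (ii) and (ii) implies (i).

If smallness is measured by cardinality, the conclusion is the best possible. Here $\Delta(X)$ is the least size of a non-empty open subset of $X$, and \emph{maximally resolvable} means $\Delta(X)$-resolvable.

\begin{theorem}[Pytkeev, \cite{P}]\label{tm:P}
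A Hausdorff space whose tightness is less than its dispersion character $\Delta(X)$ is maximally resolvable.
\end{theorem}

A set is \emph{strongly discrete} if its points have pairwise disjoint neighbourhoods. Requiring this of $D$ in (ii) defines \emph{strongly discrete tightness}.

\begin{theorem}[\cite{SS}, \cite{JSS2}]\label{tm:SD}
A $T_1$ space in which each point is an accumulation point of a strongly discrete set is $\omega$-resolvable.
\end{theorem}

Moreover, by \cite{JSS2} and \cite{JM}, the existence of a crowded space of strongly discrete tightness that is not maximally resolvable is equiconsistent with the existence of a measurable cardinal. For nowhere dense sets the following is known.

\begin{theorem}[Bella and Malykhin, \cite{BM}]\label{tm:BM}
A countable crowded Hausdorff space of nowhere dense tightness is $\omega$-resolvable.
\end{theorem}

Lipin \cite[Question 1.4]{L} records as open the question whether \emph{every} crowded space of nowhere dense tightness is resolvable. The closest earlier result is in the same paper. It is a refinement of the real line, of dispersion character $\mathfrak c$, in which all subspaces have nowhere dense tightness and no subspace is $\omega_1$-resolvable. That space is not regular, and all its crowded subspaces are $\omega$-resolvable.

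We shall answer the question negatively, in ZFC and at every uncountable cardinal. The counterexamples are perfectly normal and have the strongest of the three properties in Definition \ref{df:tight}.

\medskip

We use the following conventions. No separation axiom is assumed unless it is mentioned, but normal spaces are $T_1$. Spaces and subspaces are non-empty. The cellularity $c(Y)$ is always taken to be infinite, and $\nu^+=\nu+1$ for finite $\nu$. We write $\RO(Y)$ for the complete Boolean algebra of regular open subsets of $Y$; finite meets in it are intersections. Homomorphisms are Boolean homomorphisms, and need not preserve infinite joins. The set of finite partial functions from $K$ to $\{0,1\}$ is $\Fn(K,2)$, and for $s\in\Fn(K,2)$ we put
\[
[s]=\{z\in\cube K: s\subset z\}.
\]
By the $\Delta$-system lemma, if $\theta$ is regular and uncountable, then among any $\theta$ members of $\Fn(K,2)$ there are $\theta$ pairwise compatible ones. Hence
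\begin{equation}\label{eq:c}
c(Y\times\cube K)=c(Y)
\end{equation}
for every space $Y$ and set $K$.

Two classical theorems will be needed. Both can be found in \cite{K2}.

\begin{theorem}[Hausdorff]\label{tm:ind}
Every infinite cardinal $\kappa$ has $2^\kappa$ subsets that are independent in the following sense: if finitely many of them are chosen and some of these are replaced by their complements, then the intersection has size $\kappa$.
\end{theorem}

\begin{theorem}[Sikorski]\label{tm:Sik}
A homomorphism from a subalgebra of a Boolean algebra $\mathbb A$ into a complete Boolean algebra $\mathbb B$ extends to a homomorphism from $\mathbb A$ into $\mathbb B$.
\end{theorem}

Our last preliminary result produces a convergent transfinite sequence of homomorphisms. Its idea is known for ultrafilters. Koppelberg \cite{K1} represented infinite complete Boolean algebras as unions of $\omega_1$-chains of proper subalgebras, and Balcar, Simon and Vojt\'a\v s \cite{BSV} obtained convergent $\omega_1$-sequences of ultrafilters. We need a version with values in $\RO(Q)$.

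\begin{lemma}\label{lm:conv}
Let $Q$ be a space and let $\theta>c(Q)$ be a regular cardinal. Put $P=Q\times\cube\theta$ and $G_\alpha=\{\langle q,z\rangle\in P:z(\alpha)=1\}$. There are homomorphisms $\rho$ and $\rho_\alpha$ $(\alpha<\theta)$ from $\RO(P)$ into $\RO(Q)$ such that
\begin{enumerate}[(a)]
\item each of them sends $W\times\cube\theta$ to $W$, for all $W\in\RO(Q)$;
\item $\rho(G_\alpha)=\emptyset$ and $\rho_\alpha(G_\alpha)=Q$ for all $\alpha<\theta$;
\item for each $R\in\RO(P)$ we have $\rho_\alpha(R)=\rho(R)$ for all sufficiently large $\alpha<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\bigcup\{W_s\times[s]:s\in\cube a\}$, where $a\subset\theta$ is finite and each $W_s\in\RO(Q)$, form a subalgebra of $\RO(P)$. Taking the section at the constant zero function is a homomorphism from this subalgebra into $\RO(Q)$. Let $\rho$ be an extension of it to $\RO(P)$, given by Theorem \ref{tm:Sik}.

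For $\alpha<\theta$ consider the subalgebra
\[
\mathbb D_\alpha=\{W\times\cube{\theta\setminus\alpha}:W\in\RO(Q\times\cube\alpha)\}.
\]
Every element of the subalgebra generated by $\mathbb D_\alpha$ and $G_\alpha$ has a unique representation $(R_0\setminus G_\alpha)\cup(R_1\cap G_\alpha)$ with $R_0,R_1\in\mathbb D_\alpha$. Sending this element to $\rho(R_1)$ defines a homomorphism, which we extend to a homomorphism $\rho_\alpha$ on $\RO(P)$. Then $\rho_\alpha$ agrees with $\rho$ on $\mathbb D_\alpha$, and (a) and (b) hold.

The algebras $\mathbb D_\alpha$ increase with $\alpha$, so for (c) it is enough to show that they cover $\RO(P)$. Given $R\in\RO(P)$, take a maximal disjoint family of non-empty sets $W\times[s]\subset R$ with $W$ open in $Q$ and $s\in\Fn(\theta,2)$. By \eqref{eq:c} it has fewer than $\theta$ members, so the domains of all the functions $s$ that occur lie in a single $\alpha<\theta$. As $R$ is the interior of the closure of the union of this family, $R\in\mathbb D_\alpha$.
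\end{proof}

\section{Discretely Whyburn refinements}

All our examples are instances of one theorem, whose proof occupies this section.

\begin{theorem}\label{tm:main}
Let $Z$ be a $\kappa$-resolvable space with $c(Z)<|Z|=\kappa$. Let $0<\nu<\kappa$ be a cardinal that is either finite or at least $c(Z)$. Then the topology of $Z$ can be refined to give a space $X$ with the following properties.
\begin{enumerate}[(1)]
\item $\Delta(X)=\kappa$ and $c(X)=c(Z)$.
\item $X$ is a Hausdorff space, it is a countable union of closed discrete sets, and any two disjoint closed subsets of $X$ are separated by a clopen set. In particular, $X$ is perfectly normal and zero-dimensional.
\item $X$ is discretely Whyburn.
\item $X$ is $\nu$-resolvable, but no subspace of $X$ is $\nu^+$-resolvable.
\end{enumerate}
\end{theorem}

We shall alter the members of an independent family on negligible sets and declare the results clopen. Submaximal spaces have been built along these lines in \cite{ASTTW} and \cite{JSS1}, and normal ones in \cite{HPST}. In a submaximal space, however, nowhere dense sets have no accumulation points at all. Lemma \ref{lm:conv} lets us preserve enough of them. Each point will be required to respect a final segment of a convergent sequence of homomorphisms, and different points will respect different final segments.

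Fix $Z$, $\kappa$ and $\nu$ as in the theorem, and put
\[
\lambda=2^\kappa,\qquad \theta=(c(Z)\cdot\nu)^+,\qquad Q=Z\times\nu\times\cube\lambda,
\]
where $\nu$ is discrete. Then $\omega<\theta\le\kappa$, and $c(Q)=c(Z)\cdot\nu<\theta$ by \eqref{eq:c}. From now on the letter $U$, with or without indices, denotes a non-empty open subset of $Z$, and $s$ denotes a member of $\Fn(\lambda,2)$. We write
\[
[U,s]=\Int_Z\bigl(\overline U^{\,Z}\bigr)\times\nu\times[s].
\]
This is a non-empty member of $\RO(Q)$.

Partition $Z$ into dense sets $Z(i,\gamma,n,\zeta)$ indexed by $\nu\times\theta\times\omega\times\kappa$. If $x\in Z(i,\gamma,n,\zeta)$, we write $i(x)=i$, $r(x)=\gamma$, $n(x)=n$ and $\zeta(x)=\zeta$. Put
\[
X_i=\{x:i(x)=i\},\qquad L_\gamma=\{x:r(x)<\gamma\},\qquad M_n=\{x:n(x)=n\}.
\]
Let $\mathcal J$ be the ideal on $Z$ generated by the sets $L_\gamma$ $(\gamma<\theta)$, the sets $M_n$ $(n<\omega)$, and the sets of size less than $\kappa$.

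\begin{lemma}\label{lm:hom}
There are sets $C_\xi\subset Z$ $(\xi<\lambda)$ and $N_\alpha\subset Z$ $(\alpha<\theta)$, and homomorphisms $h$ and $h_\alpha$ $(\alpha<\theta)$ from $\mathcal P(Z)$ into $\RO(Q)$, such that
\begin{enumerate}[(a)]
\item if $g$ is $h$ or some $h_\alpha$, then $g$ sends each member of $\mathcal J$ to $\emptyset$, and for all $U$, $\xi$ and $i$,
\begin{gather*}
g(U)=[U,\emptyset],\qquad g(C_\xi)=[Z,\{\langle\xi,1\rangle\}],\\
g(X_i)=Z\times\{i\}\times\cube\lambda;
\end{gather*}
\item $h(N_\alpha)=\emptyset$ and $h_\alpha(N_\alpha)=Q$ for all $\alpha<\theta$;
\item for each $A\subset Z$ we have $h_\alpha(A)=h(A)$ for all sufficiently large $\alpha<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the disjoint union of $\lambda$ and $\theta$, so that
\[
P=Q\times\cube\theta=Z\times\nu\times\cube K.
\]
Take an independent family $\{E_k:k\in K\}$ on $\kappa$ as in Theorem \ref{tm:ind}. Define $e:Z\to P$ by $e(x)=\langle x,i(x),z_x\rangle$, where $z_x(k)=1$ if and only if $\zeta(x)\in E_k$.

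If $W\subset P$ is non-empty and open, then $e^{-1}(W)\notin\mathcal J$. Indeed, let $U\times\{i\}\times[t]\subset W$ with $t\in\Fn(K,2)$. There are $\kappa$ many $\zeta$ such that $\zeta(x)=\zeta$ implies $t\subset z_x$, and $U$ meets every $Z(i,\gamma,n,\zeta)$. So for all $\gamma$ and $n$ the set $e^{-1}(W)$ contains $\kappa$ many points $x$ with $r(x)=\gamma$ and $n(x)=n$. No member of $\mathcal J$ has this property.

Let $\mathcal I$ be the ideal generated by $\mathcal J$ and the preimages under $e$ of the nowhere dense subsets of $P$. By the previous paragraph, $\mathcal I$ does not contain the preimage of any non-empty open set either. The Boolean operations of $\RO(P)$ agree with the set-theoretic ones modulo nowhere dense sets, so $W\mapsto e^{-1}(W)/\mathcal I$ is an embedding of $\RO(P)$ into $\mathcal P(Z)/\mathcal I$. Extending its inverse by Theorem \ref{tm:Sik}, we obtain a homomorphism $\pi:\mathcal P(Z)\to\RO(P)$ that vanishes on $\mathcal I$ and satisfies
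\[
\pi\bigl(e^{-1}(W)\bigr)=\Int\overline W\quad\text{for every open }W\subset P.
\]

Now take $G_\alpha$, $\rho$ and $\rho_\alpha$ from Lemma \ref{lm:conv}, and put
\[
h=\rho\circ\pi,\quad h_\alpha=\rho_\alpha\circ\pi,\quad C_\xi=\{x:z_x(\xi)=1\},\quad N_\alpha=e^{-1}(G_\alpha).
\]
Each of $U$, $C_\xi$ and $X_i$ is the preimage of a set $W\times\cube\theta$ with $W$ open in $Q$. So (a), (b) and (c) follow from the corresponding parts of Lemma \ref{lm:conv}.
\end{proof}

\begin{definition}
A set $A\subset Z$ is \emph{null} if $h(A)=\emptyset$. For $\gamma<\theta$, it is \emph{$\gamma$-null} if $h_\alpha(A)=\emptyset$ whenever $\gamma\le\alpha<\theta$.
\end{definition}

The null sets form an ideal, as do the $\gamma$-null sets for each $\gamma$. By Lemma \ref{lm:hom}, a set is null if and only if it is $\gamma$-null for some $\gamma$, and the members of $\mathcal J$ are $\gamma$-null for every $\gamma$.

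We define sets $F_\xi\subset Z$ by recursion on $\xi<\lambda$. Once $F_\xi$ is known for all $\xi$ in the domain of $s$, we write
\[
V(U,s)=U\cap\bigcap\{F_\xi:s(\xi)=1\}\setminus\bigcup\{F_\xi:s(\xi)=0\}.
\]

\begin{definition}\label{df:tame}
Let $\eta\le\lambda$, and suppose that $F_\xi$ is defined for all $\xi<\eta$. A set $A\subset Z$ is \emph{$\eta$-tame} if it is null and, whenever $x\in Z\setminus A$ and $r(x)\le\alpha<\theta$, there are $U$ and $s\in\Fn(\eta,2)$ such that
\[
x\in V(U,s)\quad\text{and}\quad [U,s]\cap h_\alpha(A)=\emptyset.
\]
We say \emph{tame} for $\lambda$-tame.
\end{definition}

List the ordered pairs of disjoint subsets of $Z$ in a sequence of length $\lambda$ in which each pair occurs cofinally often. At step $\xi$, let $\langle A_\xi,B_\xi\rangle$ be the $\xi$th pair if both of its terms are $\xi$-tame, and let $A_\xi=B_\xi=\emptyset$ otherwise. Put
\[
F_\xi=(C_\xi\cup A_\xi)\setminus B_\xi .
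\]
In either case $A_\xi$ and $B_\xi$ are tame, $A_\xi\subset F_\xi$, and $B_\xi\cap F_\xi=\emptyset$.

Let $X$ be the set $Z$ with the topology that has the sets $V(U,s)$ as a base. This topology refines that of $Z$, and each $F_\xi$ is clopen in it. In the rest of this section, topological terms applied to subsets of $X$ refer to the new topology. As $F_\xi$ differs from $C_\xi$ by a null set, Lemma \ref{lm:hom}(a) gives
\begin{equation}\label{eq:h}
h\bigl(V(U,s)\bigr)=[U,s]\ne\emptyset\quad\text{for all $U$ and $s$.}
\end{equation}
The homomorphisms $h_\alpha$ need not satisfy \eqref{eq:h}. Tameness was defined so as to give the following substitute.

\begin{lemma}\label{lm:nbd}
If $V$ is a neighbourhood of $x$ and $r(x)\le\alpha<\theta$, then there are $U$ and $s$ such that $x\in V(U,s)$ and $[U,s]\subset h_\alpha(V)$.
\end{lemma}

\begin{proof}
Fix $x$ and $\alpha$. Let $\Phi$ consist of all $S\subset X$ for which there are $U$ and $s$ with $x\in V(U,s)$ and $[U,s]\subset h_\alpha(S)$. If $x\in V(U_0,s_0)\cap V(U_1,s_1)$, then $s_0$ and $s_1$ are compatible, $x\in V(U_0\cap U_1,s_0\cup s_1)$, and
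\[
[U_0\cap U_1,s_0\cup s_1]\subset[U_0,s_0]\cap[U_1,s_1].
\]
So $\Phi$ is a filter, and it suffices to check that it contains the subbasic neighbourhoods of $x$. It contains every $U$ with $x\in U$ by Lemma \ref{lm:hom}(a). By Definition \ref{df:tame}, it also contains the complement of every tame set that omits $x$.

Suppose that $x\in F_\xi$. Then $U=Z$ and $s=\{\langle\xi,1\rangle\}$ witness that $C_\xi\in\Phi$. Also $x\notin B_\xi$, so $X\setminus B_\xi\in\Phi$. Since $C_\xi\setminus B_\xi\subset F_\xi$, we get $F_\xi\in\Phi$.

Suppose that $x\notin F_\xi$. Then $U=Z$ and $s=\{\langle\xi,0\rangle\}$ witness that $X\setminus C_\xi\in\Phi$. Also $x\notin A_\xi$, so $X\setminus A_\xi\in\Phi$. Since $F_\xi\subset C_\xi\cup A_\xi$, we get $X\setminus F_\xi\in\Phi$.
\end{proof}

\begin{lemma}\label{lm:sep}
If $A$ and $B$ are disjoint tame sets, then some clopen set includes $A$ and is disjoint from $B$.
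\end{lemma}

\begin{proof}
There are only $\kappa$ pairs $\langle x,\alpha\rangle$ to be considered in Definition \ref{df:tame}, and $\cf(\lambda)>\kappa$. So $A$ and $B$ are $\eta$-tame for some $\eta<\lambda$. The pair $\langle A,B\rangle$ occurs in our list at some place $\xi\ge\eta$, and then $F_\xi$ is as required.
\end{proof}

\begin{lemma}\label{lm:null}
Let $A\subset X$.
\begin{enumerate}[(a)]
\item If $A$ is $r(x)$-null, then $x$ has a clopen neighbourhood $V$ with $V\cap A\subset\{x\}$.
\item If $A$ is $\gamma$-null, then $A'\subset L_\gamma$. In particular, $A'=\emptyset$ for $A\in\mathcal J$.
\item If $A$ is non-empty and has no isolated points, then $A$ is not null.
\item If $A$ is closed and nowhere dense, then $A$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{x\}$ is tame because it is $0$-null. The set $B=(A\cup L_{r(x)})\setminus\{x\}$ is $r(x)$-null and includes $L_{r(x)}$. So if $y\notin B$ and $\alpha\ge r(y)$, then $\alpha\ge r(x)$ and $h_\alpha(B)=\emptyset$. Hence $B$ is tame too, and Lemma \ref{lm:sep} applies.

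(b) If $x\notin L_\gamma$, then $A$ is $r(x)$-null, so $x\notin A'$ by (a).

(c) If $A$ were null, then $A\subset A'\subset L_\gamma$ for some $\gamma$. But then $A'\subset (L_\gamma)'=\emptyset$, a contradiction.

(d) Suppose first that $h(A)\ne\emptyset$, say $U\times\{i\}\times[s]\subset h(A)$. Every non-empty open subset of $V(U,s)$ includes a set $V(U_1,s_1)$ with $U_1\subset U$ and $s_1\supset s$, and by \eqref{eq:h},
\[
h\bigl(V(U_1,s_1)\cap A\bigr)=[U_1,s_1]\cap h(A)\ne\emptyset.
\]
So $A$ is dense in the non-empty open set $V(U,s)$, which is impossible. Thus $A$ is null. The remaining requirement of Definition \ref{df:tame} is Lemma \ref{lm:nbd} for $V=X\setminus A$.
\end{proof}

By Lemma \ref{lm:null}(b), any one null set has few accumulation points. The next lemma, the main step of the proof, shows that the null sets nevertheless account for all accumulation in $X$.

\begin{lemma}\label{lm:key}
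If $A\subset X$ and $x\in A'$, then $x\in B'$ for some null set $B\subset A$.
\end{lemma}

\begin{proof}
If $V\cap A$ is null for some neighbourhood $V$ of $x$, we take $B=V\cap A$. Otherwise \eqref{eq:h} gives
\begin{equation}\label{eq:pos}
[U,s]\cap h(A)\ne\emptyset\quad\text{whenever }x\in V(U,s).
\end{equation}
By Lemma \ref{lm:hom}(c) there is $\alpha\ge r(x)$ with $h_\alpha(A)=h(A)$. Put $B=A\cap N_\alpha$. By Lemma \ref{lm:hom}(b), $B$ is null and $h_\alpha(B)=h(A)$.

Let $V$ be any neighbourhood of $x$, and choose $U$ and $s$ by Lemma \ref{lm:nbd}. Then
\[
h_\alpha(V\cap B)=h_\alpha(V)\cap h(A)\supset[U,s]\cap h(A),
\]
and the last set is non-empty by \eqref{eq:pos}. So $V\cap B\notin\mathcal J$, and in particular $V\cap B$ is infinite. Hence $x\in B'$.
\end{proof}

It remains to put these lemmas together.

\begin{proof}[Proof of Theorem \ref{tm:main}]
(1) By \eqref{eq:h} no basic open set belongs to $\mathcal J$, so $\Delta(X)=\kappa$. If two sets $V(U_0,s_0)$ and $V(U_1,s_1)$ are disjoint, then by \eqref{eq:h} so are $U_0\times[s_0]$ and $U_1\times[s_1]$. Hence $c(X)\le c(Z\times\cube\lambda)=c(Z)$. The reverse inequality holds for every refinement.

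\smallskip

(2) Lemma \ref{lm:null}(a), applied to singletons, shows that $X$ is Hausdorff. The sets $M_n$ cover $X$ and have no accumulation points, by Lemma \ref{lm:null}(b). So they are closed and discrete, and every subset of $X$ is an $F_\sigma$.

Let $H$ and $K$ be disjoint closed sets. Their boundaries are disjoint, closed and nowhere dense. By Lemmas \ref{lm:null}(d) and \ref{lm:sep}, there is a clopen set $F$ that includes the boundary of $H$ and misses the boundary of $K$. Put $O=H\cup(F\setminus K)$. Then
\[
O=\Int H\cup(F\setminus K)\quad\text{and}\quad X\setminus O=\Int K\cup\bigl(X\setminus(F\cup H)\bigr).
\]
So $O$ is clopen, and $H\subset O\subset X\setminus K$.

\smallskip

(3) Let $x\in A'$. By Lemma \ref{lm:key} there is a null set $B\subset A$ with $x\in B'$, and $B'\subset L_\gamma$ for some $\gamma$ by Lemma \ref{lm:null}(b). As $L_\gamma$ is $r(x)$-null, Lemma \ref{lm:null}(a) gives a clopen neighbourhood $V$ of $x$ with $V\cap L_\gamma\subset\{x\}$. Put $D=(B\cap V)\setminus\{x\}$. Then
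\[
x\in D'\subset B'\cap V\subset L_\gamma\cap V\subset\{x\},
\]
so $D'=\{x\}$.

\smallskip

(4) By \eqref{eq:h} and Lemma \ref{lm:hom}(a) we have $h(V(U,s)\cap X_i)\ne\emptyset$ for all $U$, $s$ and $i$. So the $\nu$ disjoint sets $X_i$ are dense.

Suppose that $\{D_k:k<\nu^+\}$ are pairwise disjoint dense subsets of a subspace $Y$. Since $\nu^+\ge2$, the Hausdorff space $Y$ is crowded, and hence so is each $D_k$. By Lemma \ref{lm:null}(c),
\begin{equation}\label{eq:Y}
h(V\cap D_k)\ne\emptyset\quad\text{whenever $V$ is open, $V\cap Y\ne\emptyset$ and $k<\nu^+$.}
\end{equation}
In particular, the sets $h(D_k)$ are non-empty, open and pairwise disjoint in $Q$. If $\nu$ is infinite, this contradicts $c(Q)=c(Z)\cdot\nu=\nu$.

So let $\nu$ be finite. We choose $U_0\supset\dots\supset U_\nu$, $s_0\subset\dots\subset s_\nu$ and $i_0,\dots,i_\nu<\nu$ such that
\[
U_k\times\{i_k\}\times[s_k]\subset h(D_k)\quad\text{for all }k\le\nu.
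\]
For $k=0$ this is possible because $h(D_0)\ne\emptyset$. Suppose that the choice has been made for some $k<\nu$. By \eqref{eq:h} the set $V(U_k,s_k)\cap D_k$ is not null, so $V(U_k,s_k)$ meets $Y$. Now \eqref{eq:Y} and \eqref{eq:h} give $[U_k,s_k]\cap h(D_{k+1})\ne\emptyset$. As $U_k\times\nu\times[s_k]$ is dense in $[U_k,s_k]$, it also meets the open set $h(D_{k+1})$, so the choice can be made for $k+1$.

There are $k<l\le\nu$ with $i_k=i_l$. Then the non-empty set $U_l\times\{i_l\}\times[s_l]$ lies in both $h(D_k)$ and $h(D_l)$. These two sets are disjoint, so we have a contradiction.
\end{proof}

\section{Irresolvable discretely generated spaces}

The results stated in the abstract are obtained by choosing $Z$ suitably.

\begin{theorem}\label{tm:ex}
Let $\kappa$ be an uncountable cardinal and let $0<\nu<\kappa$ be a cardinal. There is a perfectly normal, zero-dimensional, ccc, discretely Whyburn space $X$ with $|X|=\Delta(X)=\kappa$ that is $\nu$-resolvable and has no $\nu^+$-resolvable subspace. If $\kappa=\mathfrak c$, then $X$ can be taken to be a refinement of the real line.
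\end{theorem}

\begin{proof}
Apply Theorem \ref{tm:main} to the indiscrete space $Z$ of size $\kappa$. Here $c(Z)=\omega$, and $Z$ is $\kappa$-resolvable because its singletons are dense. For the last assertion take $Z=\mathbb R$ instead, which is $\mathfrak c$-resolvable because the cosets of $\mathbb Q$ are dense.
\end{proof}

The case $\nu=1$ answers the question from \cite{L}: the space $X$ is crowded, discretely generated, of nowhere dense tightness, and hereditarily irresolvable. It also shows that ``strongly discrete'' cannot be weakened to ``discrete'' in Theorem \ref{tm:SD}. The case $\nu=\omega$ gives, in ZFC, normal discretely generated spaces of any uncountable dispersion character that are $\omega$-resolvable but not $\omega_1$-resolvable. By \cite{JM}, such examples with strongly discrete tightness need the consistency of a measurable cardinal.

The irresolvable examples are best possible in three respects. The cardinal $\kappa$ cannot be countable, by Theorem \ref{tm:BM}. The sizes of the generating discrete sets cannot be bounded by a cardinal less than $\kappa$, by Theorem \ref{tm:P}. Finally, although the examples are hereditarily normal, no such example is hereditarily collectionwise Hausdorff. Indeed, a discrete set $D$ is closed in the open subspace $X\setminus D'$, so it would be strongly discrete, and Theorem \ref{tm:SD} would apply.

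Every crowded subspace of our examples has nowhere dense tightness, since the discretely Whyburn property is hereditary. Lipin's example has nowhere dense tightness in \emph{all} subspaces. That forces discrete sets to be closed, so it cannot hold in a crowded discretely generated space. We do not know whether a crowded regular space with this hereditary property can be irresolvable.

\begin{thebibliography}{99}

\bibitem{ASTTW} O. T. Alas, M. Sanchis, M. G. Tka\v cenko, V. V. Tkachuk and R. G. Wilson, \emph{Irresolvable and submaximal spaces: homogeneity versus $\sigma$-discreteness and new ZFC examples}, Topology Appl. 107 (2000), 259--273.

\bibitem{BSV} B. Balcar, P. Simon and P. Vojt\'a\v s, \emph{Refinement properties and extensions of filters in Boolean algebras}, Trans. Amer. Math. Soc. 267 (1981), 265--283.

\bibitem{BM} A. Bella and V. I. Malykhin, \emph{Tightness and resolvability}, Comment. Math. Univ. Carolin. 39 (1998), 177--184.

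\bibitem{DTTW} A. Dow, M. G. Tkachenko, V. V. Tkachuk and R. G. Wilson, \emph{Topologies generated by discrete subspaces}, Glas. Mat. Ser. III 37 (2002), 187--210.

\bibitem{HPST} F. Hern\'andez-Hern\'andez, O. Pavlov, P. J. Szeptycki and A. H. Tomita, \emph{Realcompactness in maximal and submaximal spaces}, Topology Appl. 154 (2007), 2997--3004.

\bibitem{H} E. Hewitt, \emph{A problem of set-theoretic topology}, Duke Math. J. 10 (1943), 309--333.

\bibitem{JM} I. Juh\'asz and M. Magidor, \emph{On the maximal resolvability of monotonically normal spaces}, Israel J. Math. 192 (2012), 637--666.

\bibitem{JSS1} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{$\mathcal D$-forced spaces: a new approach to resolvability}, Topology Appl. 153 (2006), 1800--1824.

\bibitem{JSS2} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Resolvability and monotone normality}, Israel J. Math. 166 (2008), 1--16.

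\bibitem{K1} S. Koppelberg, \emph{Boolean algebras as unions of chains of subalgebras}, Algebra Universalis 7 (1977), 195--203.

\bibitem{K2} S. Koppelberg, \emph{Handbook of Boolean Algebras}, Vol. 1, North-Holland, Amsterdam, 1989.

\bibitem{L} A. E. Lipin, \emph{On resolvability and tightness in uncountable spaces}, arXiv:2402.11213 (2024).

\bibitem{P} E. G. Pytkeev, \emph{On maximally resolvable spaces}, Trudy Mat. Inst. Steklov. 154 (1983), 209--213.

\bibitem{SS} P. L. Sharma and S. Sharma, \emph{Resolution properties in generalized $k$-spaces}, Topology Appl. 29 (1988), 61--66.

\end{thebibliography}

\end{document}
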